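\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\QT}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ext}{\mathcal{E}}
\newcommand{\ML}{\mathrm{ML}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ch}{\operatorname{Ch}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notations}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
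\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{Quantum non-abelianization maps for unpunctured surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Korinman and Quesney conjectured that the Kauffman-bracket skein algebra of an unpunctured surface of genus $g\geq 2$ embeds into a quantum torus attached to a pants decomposition. When the quantum parameter is not a root of unity, we prove that this conjecture holds for $g=2$ and fails for every $g\geq 3$. The obstruction is classical: for $g\geq 3$, no morphism from an algebraic torus to the $\SL_2$ character variety is birational. We deduce that, in these genera, the character variety has no cluster structure and the skein algebra has no Laurent positive embedding into any quantum torus.
\end{abstract}

\maketitle

\section{Introduction}

\par \textbf{Skein algebras, quantum tori and unpunctured surfaces}
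\vspace{3mm}
\par Let $\Sigma$ be a closed connected oriented surface of genus $g\geq 2$, without punctures. Its \textit{Kauffman-bracket skein algebra} $\Sk_{\omega}(\Sigma)$ is spanned by the framed links in $\Sigma\times(0,1)$, modulo the Kauffman relations with parameter $A=\omega^{-2}$. At $\omega=+1$, it is the algebra of regular functions of the $\SL_2(\C)$ \textit{character variety} $X$ of $\Sigma$, which has dimension $6g-6$.

For an antisymmetric integer matrix $Q$ of size $r$, the \textit{quantum torus} $\QT_\omega(Q)$ of rank $r$ is generated by $x_1^{\pm1},\ldots,x_r^{\pm1}$ with the relations $x_ax_b=\omega^{Q_{ab}}x_bx_a$. We set $q:=\omega^{-4}$ and write $\W_q$ for the rank two torus with relation $x_1x_2=qx_2x_1$.

\vspace{2mm}
\par The skein algebra of a triangulated punctured surface embeds into a quantum torus through the \textit{quantum trace} of Bonahon and Wong \cite{BW1}. Korinman and Quesney \cite[Theorem 1.1]{KQ} identified this torus with an equivariant abelian skein algebra of a double branched covering. The quantum trace thereby becomes a deformation of a \textit{non-abelianization map}, from an algebraic torus to the character variety. They proved that this map is birational once the traces at the punctures are fixed and different from $\pm2$ \cite[Theorem 1.4]{KQ}.

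An unpunctured surface has no ideal triangulation, but a pants decomposition still determines a double branched covering \cite{HN}. The equivariant abelian skein algebra of that covering is
$$\QT_g:=\W_q^{\otimes g}\otimes \W_{q^2}^{\otimes 2g-3}.$$
(This is stated in \cite[Section 4]{KQ} at odd roots of unity. The proof splits the underlying lattice with its intersection form, so it applies to every $\omega$.) Conjecture 4.1 of \cite{KQ} asserts that there is an injective morphism of algebras $\Sk_\omega(\Sigma)\to\QT_g$. More broadly, \cite[Problem 3.14]{K} asks for an embedding into some quantum torus.

\vspace{2mm}
\par Several results point in this direction. Frohman and Gelca \cite{FG} constructed an embedding in genus one. In every genus, Detcherry and Santharoubane \cite{DS} embedded $\Sk_\omega(\Sigma)$ into a localization of a quantum torus, and Bloomquist, Karuo and L\^e \cite{BKL} embedded an associated graded algebra into a quantum torus. In genus two, Chekhov and Shapiro \cite{ChS} found a cluster structure of type $X_7$. It was quantized in \cite{ACD} which, combined with \cite{CS}, gives an embedding into a quantum torus for generic $\omega$. On the other hand, physicists have argued that the gauge theories of unpunctured surfaces of genus $g\geq3$ have no BPS quiver \cite{CV,ACC}. This suggests that genus two is exceptional, but we know of no earlier mathematical obstruction.

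\vspace{5mm}
\par \textbf{Main results of the paper}
\vspace{3mm}
\par Our first result decides the conjecture away from roots of unity.

\begin{theorem}\label{theorem1}
Suppose that $\omega\in\C^*$ is not a root of unity. There is an injective morphism of algebras $\Sk_\omega(\Sigma)\to\QT_g$ if and only if $g=2$.
\end{theorem}

The negative half holds over every field of characteristic zero, and for a larger family of quantum tori (Theorem \ref{theorem1_V2}). The positive half also holds at odd roots of unity (Proposition \ref{prop_genus2}). There, the embedding is that of \cite{ACD}; we only identify the torus in which it lands and specialize the parameter.

The negative half rests on the following theorem, which shows that \cite[Theorem 1.4]{KQ} has no analogue for $g\geq3$. No compatibility with the Poisson structures is assumed.

\begin{theorem}\label{theorem2}
There is a birational morphism from an algebraic torus to $X$ if and only if $g=2$.
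\end{theorem}

\begin{corollary}\label{corollary1}
Let $g\geq3$.
\begin{enumerate}
\item The algebra $\mathcal{O}(X)$ is neither a cluster algebra nor an upper cluster algebra.
\item If $\omega\in\C^*$ is a root of unity of odd order, no embedding of $\Sk_\omega(\Sigma)$ into a quantum torus induces an isomorphism between the division rings of fractions.
\end{enumerate}
\end{corollary}

The quantum trace is \textit{Laurent positive}: it sends each non-contractible simple closed curve to a Laurent polynomial with coefficients in $\Z_{\geq0}[\omega^{\pm1}]$ \cite{CKKO}. For such maps we can allow an arbitrary target.

\begin{theorem}\label{theorem3}
Let $g\geq 3$ and let $\omega$ be an indeterminate. There is no Laurent positive embedding of $\Sk_\omega(\Sigma)$, over $\Z[\omega^{\pm1}]$, into a quantum torus of any rank.
\end{theorem}

Two comments are in order. First, the authors of \cite{KQ} hoped to compute E-polynomials by means of non-abelianization. Here the information flows the other way: Theorem \ref{theorem2} comes from the vanishing of one coefficient of the E-polynomial of $X$, together with the valuations of March\'e and Simon \cite{MS1,MS2}. Second, we do not settle \cite[Problem 3.14]{K} entirely. Non-positive embeddings into other quantum tori, and non-birational embeddings at a single root of unity, are not excluded; see Section \ref{sec_final}.

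\vspace{5mm}
\par \textbf{Organisation of the paper}
\vspace{3mm}
\par Section \ref{sec_prelim} collects the results that we quote and computes the volume form of $X$ along a valuation. In Section \ref{sec_classical}, we bound the degree of a morphism from a torus to $X$, and prove the negative half of Theorem \ref{theorem2} and Corollary \ref{corollary1}. In Section \ref{sec_quantum}, we attach such a morphism to a quantum embedding, deduce Theorem \ref{theorem3} and the negative half of Theorem \ref{theorem1}, and then treat genus two.

\begin{notation}
We keep $A=\omega^{-2}$ and $q=A^2$, and we set $n:=6g-6$. A \textit{curve} is the isotopy class of a non-contractible simple closed curve. A \textit{multicurve} is a possibly empty disjoint union of curves.
\end{notation}

\section{Skein algebras, character varieties and valuations}\label{sec_prelim}

\subsection{Skein algebras and character varieties}

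Over $\Z[\omega^{\pm1}]$, the multicurves form a basis of $\Sk_\omega(\Sigma)$, and finitely many curves generate this algebra \cite{Bu2}. We set $X:=\Spec\Sk_{+1}(\Sigma)$ over $\C$ and $K:=\C(X)$. A spin structure identifies $X$ with the $\SL_2(\C)$ character variety \cite{Bu1,PS,Ba}. The bracket
$$\{f,f'\}:=\lim_{\omega\to1}\frac{ff'-f'f}{A-A^{-1}}$$
is then a nonzero multiple of Goldman's \cite{Tu}. We use three known facts.

\begin{enumerate}
\item[(F1)] The variety $X$ is irreducible and normal, of dimension $n$, and the bracket is symplectic on its smooth locus. Its singularities are canonical, and they are terminal if $g\geq3$ (\cite[Theorem 1.1, Proposition 1.4]{BS} and \cite{Na}).
\item[(F2)] Let $e(\cdot)$ denote the E-polynomial and $\mathbb{L}:=e(\C)$. By \cite[Theorem 2]{MM}, $e(X)-(\mathbb{L}^3-\mathbb{L})^{2g-2}$ is a polynomial in $\mathbb{L}$ of degree at most $4g-3$. So, for $g\geq3$, the coefficient of $\mathbb{L}^{n-1}$ in $e(X)$ is zero.
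\item[(F3)] If $\omega\in\C^*$ has odd order $N$, there is a morphism $\Ch$ from $\Sk_{+1}(\Sigma)$ to the center of $\Sk_\omega(\Sigma)$ which sends each curve $\gamma$ to $T_N(\gamma)$ \cite{BW2}. Here $T_N$ is the Chebyshev polynomial, $T_N(y+y^{-1})=y^N+y^{-N}$. This morphism is an isomorphism onto the center, over which $\Sk_\omega(\Sigma)$ is a finite module \cite{FKL}.
\end{enumerate}
The first assertion of (F3) amounts to identities in the basis of multicurves, with coefficients in $\Z[\omega]$. It therefore holds over any field in which $\omega$ has order $N$.

By (F1), there is a nowhere vanishing $n$-form $\Theta$ on the smooth locus of $X$ such that
\begin{equation}\label{eq_theta}
df_1\wedge\cdots\wedge df_n=2^{3-2g}\Pf\big(\{f_a,f_b\}\big)\,\Theta \quad\text{for all } f_1,\ldots,f_n\in K.
\end{equation}

Let $\gamma$ be a non-peripheral curve in an essential subsurface $S$ which is a one-holed torus or a four-holed sphere. Set $p=1$ in the first case, $p=2$ in the second, and $t:=A^p$. The curves of $S$ meeting $\gamma$ exactly $p$ times form a sequence $(\beta_k)_{k\in\Z}$, and one has \cite{BP}
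\begin{equation}\label{eq_product}
\gamma\beta_k=t\beta_{k+1}+t^{-1}\beta_{k-1}+R_k,\qquad \beta_k\gamma=t^{-1}\beta_{k+1}+t\beta_{k-1}+R_k .
\end{equation}
If $p=1$ then $R_k=0$. If $p=2$ then $R_k=\partial_1\partial_2+\partial_3\partial_4$, for a numbering of the boundary curves of $S$ which depends only on the parity of $k$. Hence the nonzero elements $\eta_k:=\beta_{k+1}-\beta_{k-1}$ satisfy
\begin{equation}\label{eq_eta}
\gamma\eta_k=t\eta_{k+1}+t^{-1}\eta_{k-1},\qquad \eta_k\gamma=t^{-1}\eta_{k+1}+t\eta_{k-1}.
\end{equation}
Since $g\geq2$, every curve lies in such a four-holed sphere.

\subsection{Valuations}

\begin{definition}
Let $B$ be an algebra without zero divisors over a field $\Bbbk$. A \textit{valuation} on $B$ is a map $v:B\setminus\{0\}\to\R$ which vanishes on $\Bbbk^*$ and satisfies $v(ff')=v(f)+v(f')$ and $v(f+f')\leq\max(v(f),v(f'))$, where $v(0):=-\infty$.
\end{definition}

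When $B$ is commutative, we extend $v$ to its field of fractions. The symbol $o$ stands for any element of negative valuation. We need two families of examples.

\vspace{2mm}
\par Consider a quantum torus, possibly commutative, with lattice of exponents $\Lambda=\Z^r$ and monomials $x^m$, $m\in\Lambda$. Set $V:=\Hom(\Lambda,\R)$. For $f\neq0$ and $u\in V$, let $h_f(u)$ be the maximum of $u$ on the support of $f$. The function $h_f$ is convex and positively homogeneous. For fixed $u$, the map $f\mapsto h_f(u)$ is a valuation, which we call \textit{monomial}. We call $u$ \textit{generic} if it is injective on $\Lambda$. In that case each $f\neq0$ has a single \textit{leading term}, and leading terms are multiplicative.

\vspace{2mm}
\par Let $\ML$ be the space of measured laminations on $\Sigma$, with its continuous intersection pairing $i(\cdot,\cdot)$; see \cite{FLP}. It is homeomorphic to $\R^n$, the weighted curves are dense in it, and a lamination is determined by its intersections with curves. We call $\mu\neq0$ \textit{rigid} if $i(\lambda,\mu)=0$ forces $\lambda\in\R_{\geq0}\mu$. The invariant laminations of pseudo-Anosov maps are rigid, so rigid laminations are dense.

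For $\lambda\in\ML$ and $f=\sum_\Gamma f_\Gamma\Gamma\in\mathcal{O}(X)$, expanded in multicurves, set
$$v_\lambda(f):=\max\{i(\lambda,\Gamma) \mid f_\Gamma\neq0\}.$$
This is a valuation \cite[Proposition 1.2]{MS1}. It is nonnegative on $\mathcal{O}(X)\setminus\{0\}$, and $v_\lambda(f)$ is continuous in $\lambda$ for every $f\in K^*$. One has
\begin{equation}\label{eq_poisson}
v_\lambda(\{f,f'\})\leq v_\lambda(f)+v_\lambda(f')\quad\text{for } f,f'\in K,
\end{equation}
because the bracket of two multicurves is a combination of smoothings of their union \cite{MS2}. We call $\lambda$ \textit{strict} if $i(\lambda,\cdot)$ is injective on multicurves. Strict laminations are dense \cite[Proposition 1.5]{MS1}. If $\lambda$ is strict, then $v_\lambda$ is positive on curves, and every $y\in K$ with $v_\lambda(y)=0$ has the form $\kappa+o$ with $\kappa\in\C^*$.

\subsection{Adapted curves and the volume form}

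Fix a pants decomposition $\gamma_1,\ldots,\gamma_{3g-3}$ made of $g$ non-separating curves, each in a one-holed torus bounded by another curve of the decomposition, and of $2g-3$ separating curves. After cutting along the other curves, $\gamma_j$ lies in a one-holed torus in the first case and in a four-holed sphere in the second. We denote by $p_j$, $t_j$ and $\beta_{j,k}$ the corresponding data in \eqref{eq_product}. Then $\prod_j p_j=2^{2g-3}$, and $\gamma_j$ commutes with $\gamma_l$ and $\beta_{l,k}$ for $l\neq j$.

\begin{definition}
Let $v$ be a valuation on $\Sk_\omega(\Sigma)$ which is positive on every $\gamma_j$. Consider integers $k_j$ and signs $\epsilon_j=\pm1$, and write $\beta_j:=\beta_{j,k_j}$. The family $(c_1,\ldots,c_n):=(\gamma_1,\beta_1,\ldots,\gamma_{3g-3},\beta_{3g-3})$ is \textit{adapted} to $v$ if, for all $j$,
$$v(\beta_j)>2\max_l v(\gamma_l)\quad\text{and}\quad v(\beta_j)>v(\beta_{j,k_j-\epsilon_j}).$$
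\end{definition}

\begin{lemma}\label{lemma_adapted}
An adapted family exists. For such a family,
\begin{equation}\label{eq_adapted}
v\big(\gamma_j\beta_j-t_j^{2\epsilon_j}\beta_j\gamma_j\big)<v(\gamma_j\beta_j).
\end{equation}
If moreover $\omega=+1$, then $\{\gamma_j,\beta_j\}=\pm p_j\gamma_j\beta_j(1+o)$ and
\begin{equation}\label{eq_volume}
\Theta=\pm(1+o)\,d\log c_1\wedge\cdots\wedge d\log c_n .
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $j$. By \eqref{eq_eta}, $\max(v(\eta_{k+1}),v(\eta_{k-1}))\geq v(\eta_k)+v(\gamma)$. So the sequence $v(\eta_k)$ is unbounded above, and so is $v(\beta_k)$. Take $k$ with $|k|$ minimal such that $v(\beta_k)$ exceeds both $v(\beta_0)$ and $2\max_l v(\gamma_l)$, and let $\epsilon$ be the sign of $k$. This gives an adapted family.

For any adapted family, $\beta_{k-\epsilon}$ and $R_k$ have smaller valuation than $\gamma\beta_k$. By \eqref{eq_product}, up to terms of smaller valuation, $\gamma\beta_k$ equals $t^{\epsilon}\beta_{k+\epsilon}$ and $\beta_k\gamma$ equals $t^{-\epsilon}\beta_{k+\epsilon}$. This proves \eqref{eq_adapted}. At $\omega=+1$, \eqref{eq_product} gives $\{\gamma,\beta_k\}=p\eta_k=\epsilon p\gamma\beta_k(1+o)$. The commutation of $\gamma_j$ with the other curves shows that $\Pf(\{c_a,c_b\})=\pm\prod_j\{\gamma_j,\beta_j\}$, so \eqref{eq_volume} follows from \eqref{eq_theta}.
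\end{proof}

The next lemma is an algebraic version of Wolpert's length-twist formula; compare with the log Calabi--Yau compactifications of \cite{AB}.

\begin{lemma}\label{lemma_log}
There are elements $y_1,\ldots,y_n$ in a finite extension of $K$ such that $\Theta=\pm\, d\log y_1\wedge\cdots\wedge d\log y_n$.
\end{lemma}

\begin{proof}
Fix $j$ and drop it from the notation. Adjoin a root $z$ of $z+z^{-1}=\gamma$ and set $\tau:=\eta_1-z^{-1}\eta_0$. Since $\eta_0\neq0$, we can choose the root so that $\tau\neq0$. One has $\eta_{k+1}+\eta_{k-1}=\gamma\eta_k$ and $\{\gamma,\eta_k\}=p(\eta_{k+1}-\eta_{k-1})$, whence
$$\{\gamma,\tau\}=p(\gamma\eta_1-2\eta_0)-pz^{-1}(2\eta_1-\gamma\eta_0)=p(z-z^{-1})\tau .$$
Thus $\{z_j,\tau_j\}=p_jz_j\tau_j$, while $z_j$ commutes with $z_l$ and $\tau_l$ for $l\neq j$. Apply \eqref{eq_theta} to $z_1,\tau_1,\ldots,z_{3g-3},\tau_{3g-3}$.
\end{proof}

\section{Non-abelianization maps}\label{sec_classical}

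\begin{definition}
A \textit{non-abelianization map} is a dominant morphism $\phi:T\to X$, where $T=\Spec\C[\Lambda]$ is an algebraic torus of dimension $n$.
\end{definition}

We view $L:=\C(T)$ as a finite extension of $K$, and we write $h_f$ instead of $h_{\phi^*f}$ for $f\in\mathcal{O}(X)$. Set $\Theta_T:=d\log x_1\wedge\cdots\wedge d\log x_n$.

\subsection{The volume of a non-abelianization map}

\begin{lemma}\label{lemma_crepant}
One has $\phi^*\Theta=J\,\Theta_T$ for a constant $J\in\C^*$. If $g\geq3$, then $\phi$ contracts no divisor of $T$.
\end{lemma}

\begin{proof}
Define $J\in L^*$ by this equation. For a prime divisor $G$ on a normal model of a finite extension of $K$, set $a(G):=1+\ord_G\Theta$. If $G$ lies over a divisor $G'$ of a subfield containing $K$, with ramification index $e$, then $a(G)=e\,a(G')$ by the Hurwitz formula. By Lemma \ref{lemma_log}, it follows that $a(G)\geq0$ for all $G$.

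Let $G$ be a prime divisor of $T$. The divisor $G'$ of $K$ below it has a center on $X$, namely the closure of $\phi(G)$. Since $X$ has canonical singularities, $a(G')\geq1$. Hence $\ord_GJ=a(G)-1\geq0$, and $J$ is a Laurent polynomial. Next, let $G$ be the toric divisor at infinity attached to a primitive $u\in\Hom(\Lambda,\Z)$. The form $\Theta_T$ has a simple pole along $G$, so $0\leq a(G)=\ord_GJ=-h_J(u)$. As this holds for all $u$, $J$ is constant.

Returning to a divisor $G\subset T$, we now have $a(G)=1$, so $a(G')=1$. When $X$ has terminal singularities, this forces the center of $G'$ to be a divisor of $X$.
\end{proof}

\begin{definition}
The \textit{volume} of $\phi$ is $D(\phi):=|J|$.
\end{definition}

\begin{lemma}\label{lemma_monomial}
Let $\lambda$ be strict and let $w$ be an extension of $v_\lambda$ to $L$. Then $w$ is the monomial valuation of a generic $u\in V$. Moreover $D(\phi)$ is an integer, divisible by the index of $v_\lambda(K^*)$ in $w(L^*)$.
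\end{lemma}

\begin{proof}
Let $(c_a)$ be adapted to $v:=v_\lambda$. We first show, in the spirit of \cite{MS2}, that the numbers $v(c_a)$ are linearly independent over $\Q$. Suppose that $y=\prod_j\gamma_j^{r_j}\beta_j^{s_j}$ has valuation zero, with $r_j,s_j\in\Z$. Then $y=\kappa+o$, so $v(\{\gamma_j,y\})<v(\gamma_j)$ by \eqref{eq_poisson}. But $\{\gamma_j,y\}=\pm s_jp_j\gamma_jy(1+o)$ by Lemma \ref{lemma_adapted}. So all the $s_j$ vanish, and then all the $r_j$ vanish because $\lambda$ is strict.

It follows that $L$ is a finite extension of $K_0:=\C(c_1,\ldots,c_n)$, on which $v$ is monomial in the $c_a$. Order $\Q^n$ by $r\mapsto\sum_ar_av(c_a)$, and consider the field of Hahn series $\sum_{r\in\Q^n}\kappa_rc^r$ in decreasing powers. This valued field contains $K_0$ and is algebraically closed, so $w$ is induced by a $K_0$-embedding of $L$ into it. The derivations $c_b\,\partial/\partial c_b$ act on the series term by term. Writing $x_a=\kappa_a\prod_bc_b^{r_{ab}}(1+o)$, we obtain
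$$\Theta_T=\big(\det(r_{ab})+o\big)\,d\log c_1\wedge\cdots\wedge d\log c_n.$$
Comparing with \eqref{eq_volume} gives $J\det(r_{ab})=\pm1$. Hence the $w(x_a)$ are linearly independent over $\Q$. Distinct monomials thus have distinct values, so $w$ is monomial and generic. In particular, the $w(x_a)$ form a basis of $w(L^*)$. The $v(c_a)$ generate a subgroup of index $|\det(r_{ab})|^{-1}=D(\phi)$ in $w(L^*)$, and this subgroup is contained in $v(K^*)$.
\end{proof}

\subsection{The degree of a non-abelianization map}

\begin{proposition}\label{prop_degree}
If $\lambda$ is strict, then $v_\lambda$ has exactly one extension to $L$. Consequently, the degree of $\phi$ divides $D(\phi)$.
\end{proposition}

\begin{proof}
The residue fields of $v_\lambda$ and of its extensions are equal to $\C$. In residue characteristic zero there is no defect, so $\deg\phi$ is the sum of the ramification indices of the extensions (see \cite{EP}). The second assertion thus follows from the first and Lemma \ref{lemma_monomial}.

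For any $\lambda\in\ML$, let $\Ext(\lambda)$ be the set of $u\in V$ such that $h_f(u)=v_\lambda(f)$ for all nonzero $f\in\mathcal{O}(X)$. Note that $u$ determines $\lambda$, and that $\Ext(s\lambda)=s\Ext(\lambda)$ for $s>0$. For $\lambda$ strict, $\Ext(\lambda)$ is the set of all extensions of $v_\lambda$, by Lemma \ref{lemma_monomial}. Choose a strict $\lambda_0$ for which $\Ext(\lambda_0)=\{u_1,\ldots,u_r\}$ has maximal cardinality, and suppose that $r\geq2$.

\vspace{2mm}
\par\textbf{Step 1}: \textit{on an open neighborhood $U$ of $\lambda_0$, there are continuous maps $\Psi_l:U\to V$ with $\Psi_l(\lambda_0)=u_l$ and $\Psi_l(\lambda)\in\Ext(\lambda)$.}

For $m\in\Lambda$, consider the characteristic polynomial of $x^m$ over $K$. Let $s^m_1(\lambda)\leq\cdots\leq s^m_{\deg\phi}(\lambda)$ be the valuations of its roots, as given by its Newton polygon for $v_\lambda$. They depend continuously on $\lambda\in\ML$. For $\lambda$ strict, they are the numbers $u(m)$ with $u\in\Ext(\lambda)$, up to repetitions.

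Let a strict $\lambda$ tend to $\lambda_0$. Then $\Ext(\lambda)$ stays bounded and its limit points belong to $\Ext(\lambda_0)$. Choose linearly independent $m_1,\ldots,m_n\in\Lambda$, each of which takes $r$ distinct values on $\Ext(\lambda_0)$. The continuity of the $s^{m_1}_j$ shows that $\Ext(\lambda)$ has an element close to each $u_l$. By maximality of $r$, it has exactly one, which we call $\Psi_l(\lambda)$. Therefore $\Psi_l(\lambda)(m_b)=s_j^{m_b}(\lambda)$, for any $j$ such that $u_l(m_b)=s_j^{m_b}(\lambda_0)$. These formulas extend $\Psi_l$ continuously to a neighborhood of $\lambda_0$, and $\Psi_l(\lambda)\in\Ext(\lambda)$ remains true by density.

\vspace{2mm}
\par Shrink $U$ so that $0\notin U$ and $\Psi_1\neq\Psi_2$ everywhere. The map $\Psi_1$ is injective, so it is a homeomorphism onto an open set, by invariance of domain. It follows that $\Psi_1(s\lambda)=s\Psi_1(\lambda)$ for $s$ close to $1$. Hence:
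\begin{equation}\label{eq_rigid}
\text{if $\mu\in U$ is rigid, $\lambda$ is close to $\mu$ and $i(\lambda,\mu)=0$, then $\Psi_1(\lambda)\in\R\Psi_1(\mu)$.}
\end{equation}

\par\textbf{Step 2}: \textit{for every $\lambda\in U$, $\Psi_2(\lambda)$ is a negative multiple of $\Psi_1(\lambda)$.}

Let $\mu\in U$ be rigid. For small $s>0$, one has $(1-s)\Psi_1(\mu)+s\Psi_2(\mu)=\Psi_1(\lambda_s)$ with $\lambda_s$ close to $\mu$. The convexity of $h_\gamma$ gives $i(\lambda_s,\gamma)\leq i(\mu,\gamma)$ for every curve $\gamma$. Since weighted curves are dense, $i(\lambda_s,\mu)\leq i(\mu,\mu)=0$. By \eqref{eq_rigid}, $\Psi_2(\mu)\in\R\Psi_1(\mu)$. By density, $\Psi_2(\lambda)$ is a multiple of the nonzero vector $\Psi_1(\lambda)$ for all $\lambda\in U$. As both lie in $\Ext(\lambda)$, a nonnegative ratio would be equal to $1$.

\vspace{2mm}
\par\textbf{Step 3}: \textit{a contradiction.}

Let $\mu\in U$ be rigid and let $\alpha_k\in U$ be weighted curves converging to $\mu$. Denote by $\delta_k$ the curve underlying $\alpha_k$. Adding to $\alpha_k$ a different, disjoint curve with a small weight, we obtain $\alpha_k'\in U$. Since $\alpha'_k$ is not proportional to $\alpha_k$, Step 2 shows that $\Psi_1(\alpha_k)$ and $\Psi_1(\alpha'_k)$ span a plane $\Pi_k$. The function $h_{\delta_k}$ vanishes at these two vectors and, by Step 2, at their opposites. By convexity and homogeneity, $h_{\delta_k}\leq0$ on $\Pi_k$. So $i(\lambda,\alpha_k)=0$ whenever $\Psi_1(\lambda)\in\Pi_k$.

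A subsequence of $(\Pi_k)$ converges to a plane $\Pi$ containing $\Psi_1(\mu)$. Passing to the limit, $i(\lambda,\mu)=0$ whenever $\Psi_1(\lambda)\in\Pi$. This contradicts \eqref{eq_rigid}.
\end{proof}

\subsection{Birational non-abelianization maps}

\begin{theorem}\label{theorem2_V2}
If $g\geq3$, no non-abelianization map is birational.
\end{theorem}

\begin{proof}
Suppose that $\phi$ is birational. The variety $X$ is normal and $\phi$ contracts no divisor, by Lemma \ref{lemma_crepant}. So $\phi$ is an open immersion on an open set $T^\circ\subset T$ whose complement has codimension at least two. Let $E_1,\ldots,E_r$ be the components of dimension $n-1$ of $X\setminus\phi(T^\circ)$. One has
$$e(X)=(\mathbb{L}-1)^n-e(T\setminus T^\circ)+e\big(X\setminus\phi(T^\circ)\big).$$
For a variety of dimension at most $n-1$, the coefficient of $\mathbb{L}^{n-1}$ counts the components of dimension $n-1$. So (F2) gives $0=-n+r$.

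The divisor on $X$ of a monomial $x^m$ is supported on the $E_j$, which defines a homomorphism $\Lambda\to\Z^r$ between lattices of equal rank. Either its kernel is nonzero or its image has finite index. In both cases, there is $m_0\neq0$ such that $x^{m_0}$ has no pole on $X$. By normality, $x^{m_0}\in\mathcal{O}(X)$.

Define a continuous map $\Psi:\ML\to V$ by $\Psi(\lambda)(m):=v_\lambda(x^m)$. By Lemma \ref{lemma_monomial}, $i(\lambda,\gamma)=h_\gamma(\Psi(\lambda))$ for every curve $\gamma$ and every strict $\lambda$, hence for every $\lambda$ by density. So $\Psi$ is injective. By invariance of domain, its image is a neighborhood of $\Psi(0)=0$. But $\Psi(\lambda)(m_0)=v_\lambda(x^{m_0})\geq0$ for all $\lambda$, so this image lies in a half-space, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corollary1}]
A cluster algebra, or an upper cluster algebra, is contained in the ring of Laurent polynomials of a seed and has the same field of fractions. So (1) follows from Theorem \ref{theorem2_V2}. An embedding as in (2) sends the center of $\Sk_\omega(\Sigma)$ into the center of the quantum torus, which is a ring of Laurent polynomials. Both algebras are finite over their centers, so these centers have the same field of fractions. By (F3), we obtain a birational non-abelianization map.
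\end{proof}

\subsection{Positive morphisms}

\begin{proposition}\label{prop_positive}
Let $g\geq3$. There is no dominant morphism $\phi:T\to X$, from a torus of any dimension, such that $\phi^*\gamma$ has nonnegative real coefficients for every curve $\gamma$.
\end{proposition}

\begin{proof}
Suppose that $\phi$ exists. We may assume that the supports of the $\phi^*\gamma$ generate $\Lambda$. Write $\gamma(x):=(\phi^*\gamma)(x)$, and let $T_{>0}$ be the set of points of $T$ with positive real coordinates.

Let $x\in T_{>0}$. All curves are positive at $x$. If $\gamma(x)\leq2$, then \eqref{eq_product}, in a four-holed sphere, shows that the positive sequence $(\beta_k(x))_{k\in\Z}$ is strictly concave, which is impossible. So $\gamma(x)>2$ for every curve. By a theorem of Luo \cite{Lu}, a function from curves to $(2,\infty)$ is of the form $2\cosh(\ell/2)$, for the length function $\ell$ of a hyperbolic metric, as soon as it satisfies the trace identities of one-holed tori and four-holed spheres. These identities are the relations of \cite{BP} at $A=1$, so the theorem applies to $\gamma\mapsto\gamma(x)$. By a theorem of Thurston \cite[Section 3]{Th}, if no curve is longer for one hyperbolic metric than for another, then the two metrics are isotopic. Hence, for $x,x'\in T_{>0}$:
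\begin{equation}\label{eq_thurston}
\text{if $\gamma(x)\leq\gamma(x')$ for all $\gamma$, then $\gamma(x)=\gamma(x')$ for all $\gamma$.}
\end{equation}

Now let $x_0\in T_{>0}$ and $x\in T$ satisfy $\phi(x)=\phi(x_0)$. The triangle inequality gives $\gamma(x_0)=\gamma(x)\leq\gamma(|x|)$, and equality holds by \eqref{eq_thurston}. So every monomial of $\phi^*\gamma$ is positive at $x$, and $x\in T_{>0}$. The inequality of arithmetic and geometric means, applied to each monomial, gives
$$\gamma(\sqrt{xx_0})\leq\tfrac12\big(\gamma(x)+\gamma(x_0)\big)=\gamma(x_0).$$
Equality holds again, so each monomial takes the same value at $x$ and $x_0$. Thus $x=x_0$. As $T_{>0}$ is Zariski dense, $\phi$ is birational, contrary to Theorem \ref{theorem2_V2}.
\end{proof}

\section{Quantum non-abelianization maps}\label{sec_quantum}

In Sections \ref{sec_leading} and \ref{sec_model}, $\Bbbk$ is a field of characteristic zero, $\omega\in\Bbbk^*$ is not a root of unity, and
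$$\iota:\Sk_\omega(\Sigma)\to\QT_\omega(Q)$$
is an injective morphism of $\Bbbk$-algebras. We regard $Q$ as a skew-symmetric form on $\Lambda$, so that $x^mx^{m'}=\omega^{Q(m,m')}x^{m'}x^m$.

\subsection{Leading terms}\label{sec_leading}

\begin{lemma}\label{lemma_leading}
Let $u\in V$ be generic, and consider the valuation $v(f):=h_{\iota(f)}(u)$ on $\Sk_\omega(\Sigma)$.
\begin{enumerate}
\item One has $v(\gamma)>0$ for every curve $\gamma$.
\item If $(c_a)$ is adapted to $v$ and $m_a$ is the leading exponent of $\iota(c_a)$, then $\Pf\big(Q(m_a,m_b)\big)=\pm2^{8g-9}$. In particular, the $m_a$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Set $\eta:=\eta_0$ and $\theta:=t^2+t^{-2}\neq\pm2$. Applying \eqref{eq_eta} twice gives
$$\gamma^2\eta-\theta\gamma\eta\gamma+\eta\gamma^2=(4-\theta^2)\eta .$$
If $v(\gamma)\leq0$, then $\gamma=\kappa+\gamma'$ with $\kappa\in\Bbbk$, $\gamma'\neq0$ and $v(\gamma')<0$. Substituting, we find
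$$(2-\theta)(\kappa^2-2-\theta)\,\eta+(2-\theta)\kappa\,(\gamma'\eta+\eta\gamma')+\big(\gamma'^2\eta-\theta\gamma'\eta\gamma'+\eta\gamma'^2\big)=0 .$$
No power of $\omega$ equals $-1$, so the leading terms of $\gamma'\eta$ and $\eta\gamma'$ do not cancel. Thus $\gamma'\eta+\eta\gamma'$ has valuation exactly $v(\eta)+v(\gamma')$, while the last bracket has valuation at most $v(\eta)+2v(\gamma')$. It follows that $\kappa^2=2+\theta$ and then that $\kappa=0$, a contradiction.

(2) Commuting elements have commuting leading terms, and $\omega$ is not a root of unity. So the exponent of $\gamma_j$ is $Q$-orthogonal to those of $\gamma_l$ and $\beta_l$ for $l\neq j$. By \eqref{eq_adapted} and $t_j^2=\omega^{-4p_j}$, its pairing with the exponent of $\beta_j$ is $\pm4p_j$. The Pfaffian is therefore $\pm\prod_j4p_j=\pm4^{3g-3}\,2^{2g-3}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem3}]
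Let $\iota$ be a Laurent positive embedding. Setting $\omega=1$ gives a morphism $\phi:T\to X$ and, by positivity, $\phi^*\gamma$ has the same support as $\iota(\gamma)$ for each curve $\gamma$. By Lemma \ref{lemma_leading} over $\Q(\omega)$, the $\phi^*c_a$ have linearly independent leading exponents. So they are algebraically independent and $\phi$ is dominant. This contradicts Proposition \ref{prop_positive}.
\end{proof}

\subsection{A classical model of a quantum embedding}\label{sec_model}

Suppose now that $\QT_\omega(Q)$ has rank $n$. By Lemma \ref{lemma_leading}, $\Pf Q\neq0$ and the $m_a$ generate a sublattice of $\Lambda$ of index
$$I:=2^{8g-9}/|\Pf Q| .$$
In particular $I$ and $|\Pf Q|$ are powers of $2$. We cannot set $\omega=1$ in $\iota$. Instead, we reduce to finite fields, in which $\omega$ becomes a root of unity, and then come back to characteristic zero.

\begin{proposition}\label{prop_model}
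There is a non-abelianization map $\phi$ with $D(\phi)=I$.
\end{proposition}

\begin{proof}
Fix $u$, $(c_a)$ and $(m_a)$ as in Lemma \ref{lemma_leading}. Let $\mathcal{C}$ be a finite set of curves which generates the skein algebra over $\Z[\omega^{\pm1}]$ and contains the $c_a$ and the $\beta_{j,k_j-\epsilon_j}$. For $c\in\mathcal{C}$, let $P_c$ be the Newton polytope of $\iota(c)$.

Let $M\geq1$ be an integer. Let $\mathcal{R}\subset\Bbbk$ be the ring generated by $M$, $\omega$, $1-\omega$, the nonzero coefficients of the $\iota(c)$ for $c\in\mathcal{C}$, and the inverses of all these elements. The morphism $\iota$ is defined over $\mathcal{R}$. In a finitely generated domain of characteristic zero, the equation $y+y'=1$ has only finitely many solutions in units \cite{La}. So there is an odd prime $N$ such that $1-\omega^N$ lies in a maximal ideal of $\mathcal{R}$. The residue field $F$ is finite, its characteristic does not divide $M$, and $\omega$ has order $N$ in $F$. Let $\bar\iota$ be the reduction of $\iota$ over $F$. For $c\in\mathcal{C}$, the elements $\bar\iota(c)$ and $\iota(c)$ have the same support.

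\vspace{2mm}
\par\textbf{Claim}: every $f$ in the image of $\bar\iota\circ\Ch$ has its support in $N\Lambda$.

The element $f$ commutes with the $\bar\iota(c_a)$. The monomials with exponent in $N\Lambda$ are central, so the sum $f'$ of the other terms of $f$ also commutes with the $\bar\iota(c_a)$. If $f'\neq0$, its leading exponent $m$ satisfies $Q(m,m_a)\equiv0\pmod N$ for all $a$. This linear system has determinant $\pm I\det Q$, which is prime to $N$. So $m\in N\Lambda$, which is absurd. This proves the claim.

\vspace{2mm}
\par Dividing the exponents by $N$, we obtain a morphism $\psi:\Sk_{+1}(\Sigma)\to F[\Lambda]$ with values in commutative Laurent polynomials. Let $c\in\mathcal{C}$. By Lemma \ref{lemma_leading}(1), for every generic element of $V$, the leading term of $T_N(\bar\iota(c))$ is that of $\bar\iota(c)^N$. So the Newton polytope of $\psi(c)$ is $P_c$.

The ring $\Sk_{+1}(\Sigma)$ over $\Z$ is finitely presented, with generators $\mathcal{C}$. Hence its morphisms to Laurent polynomials such that each $c\in\mathcal{C}$ has Newton polytope $P_c$ are described by finitely many polynomial equations and inequations over $\Z$, whose unknowns are the coefficients. Since $M$ is arbitrary, this system has solutions in infinitely many characteristics. By the Nullstellensatz, it has a complex solution. We obtain $\phi:\Spec\C[\Lambda]\to X$ such that $\phi^*c$ has Newton polytope $P_c$ for all $c\in\mathcal{C}$.

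The $\phi^*c_a$ have the independent leading exponents $m_a$, so $\phi$ is dominant. The valuation $f\mapsto h_{\phi^*f}(u)$ agrees with $v$ on $\mathcal{C}$, so $(c_a)$ is adapted to it. By \eqref{eq_volume},
$$\phi^*\Theta=\pm(1+o)\,d\log\phi^*c_1\wedge\cdots\wedge d\log\phi^*c_n=\pm\big(\det(m_1,\ldots,m_n)+o\big)\,\Theta_T ,$$
so $D(\phi)=I$.
\end{proof}

\begin{theorem}\label{theorem1_V2}
Let $g\geq3$, let $\Bbbk$ be a field of characteristic zero, and suppose that $\omega\in\Bbbk^*$ is not a root of unity. If $\Sk_\omega(\Sigma)$ embeds into a quantum torus $\QT_\omega(Q)$ of rank $6g-6$, then $|\Pf Q|$ is a proper divisor of $2^{8g-9}$. In particular, $\Sk_\omega(\Sigma)$ does not embed into $\QT_g$.
\end{theorem}

\begin{proof}
We have seen that $|\Pf Q|$ divides $2^{8g-9}$. If $I=1$, the map of Proposition \ref{prop_model} is birational by Proposition \ref{prop_degree}, contrary to Theorem \ref{theorem2_V2}. For $\QT_g$, one has $|\Pf Q|=4^g\,8^{2g-3}=2^{8g-9}$.
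\end{proof}

\begin{remark}\label{remark_family}
The quantum trace is defined over $\C[\omega^{\pm1}]$. For $g\geq3$, a morphism $\Sk_\omega(\Sigma)\to\QT_g$ defined over that ring is injective at no complex value of $\omega$, not even a root of unity. Indeed, it has a kernel by Theorem \ref{theorem1_V2} over $\C(\omega)$, and an element of this kernel can be rescaled to be nonzero at any given value.
\end{remark}

\subsection{Genus two}

Let $g=2$, and first work over $\C(\omega)$. Consider difference operators in $z_1,z_2,z_3$, with shifts $S_l:z_l\mapsto qz_l$. Set
$$L_l:=z_l+z_l^{-1},\qquad H_{l,k}:=\frac{z_l^k}{1-z_l^2}\,S_l+\frac{z_l^{-k}}{1-z_l^{-2}}\,S_l^{-1},$$
$$M_1:=q^{-1}H_{2,0}H_{3,0}-L_1H_{2,1}H_{3,1}+qH_{2,2}H_{3,2},$$
and define $M_2,M_3$ by cyclic permutation. These are the operators of Arthamonov and Shakirov \cite{AS} at $t=q$, written as in \cite[Section 2.3]{ACD}. Cooke and Samuelson \cite{CS} proved that $\Sk_\omega(\Sigma)$ is isomorphic to the algebra generated by the $L_l$ and $M_l$. Up to sign, these generators correspond to six non-separating curves which pairwise meet at most once and whose Dehn twists generate the mapping class group.

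\begin{proposition}\label{prop_genus2}
Let $g=2$ and let $\omega_0\in\C^*$ satisfy $\omega_0^8\neq1$ or $\omega_0=1$. Then $\Sk_{\omega_0}(\Sigma)$ embeds into $\QT_2=\W_q^{\otimes2}\otimes\W_{q^2}$. For $\omega_0=1$, the embedding defines a birational non-abelianization map.
\end{proposition}

\begin{proof}
Dropping the index $l$, a direct computation gives
$$H_0H_1=qH_1H_0,\qquad H_0H_2=qH_1^2-1,\qquad LH_1=H_0+H_2 .$$
The algebra $\W_q^{\otimes3}$ is simple over $\C(\omega)$. So the $H_{l,0}^{\pm1}$ and $H_{l,1}^{\pm1}$ generate a copy of it in the division ring of fractions of difference operators. As observed in \cite{ACD}, it contains our six operators, since $H_2=H_0^{-1}(qH_1^2-1)$ and $L=(H_0+H_2)H_1^{-1}$.

All the monomials of $L_l$ and $M_l$ have even total degree. The exponents of even total degree form a sublattice of index two in the unimodular symplectic lattice $\Z^6$. In a suitable symplectic basis, this sublattice is generated by $e_1,2f_1,e_2,f_2,e_3,f_3$. We therefore obtain an embedding $\iota:\Sk_\omega(\Sigma)\to\QT_2$ over $\C(\omega)$.

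Let $\mathcal{R}$ be the local ring of $\C[\omega^{\pm1}]$ at $\omega_0$. Suppose that two curves $\alpha,\beta$ meet once and have images with coefficients in $\mathcal{R}$. By \eqref{eq_product}, the twists of $\beta$ along $\alpha$ and its inverse are
$$\frac{A\alpha\beta-A^{-1}\beta\alpha}{A^2-A^{-2}}\quad\text{and}\quad\frac{A\beta\alpha-A^{-1}\alpha\beta}{A^2-A^{-2}} .$$
Their images also have coefficients in $\mathcal{R}$. This is clear if $\omega_0^8\neq1$. If $\omega_0=1$, the denominator has a simple zero and the numerators vanish, because $\QT_2$ becomes commutative. By induction on the length of a word in the six twists, the same holds for the images of the six curves under any mapping class, hence for all non-separating curves. A separating curve bounds a one-holed torus, so it is a polynomial in non-separating curves with coefficients in $\Z[A^{\pm1}]$ \cite{BP}. Thus $\iota$ specializes at $\omega_0$.

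Choose a generic weight which is close to $1$ on each $H_{l,0}$ and close to $2$ on each $H_{l,1}$. Up to powers of $q$, the leading term of $L_l$ is $H_{l,0}^{-1}H_{l,1}$ and that of $M_1$ is $H_{2,0}^{-1}H_{2,1}^2H_{3,0}^{-1}H_{3,1}^2$. The six leading exponents are independent, so the image of the specialization has Gelfand--Kirillov dimension at least $6$. Now $\Sk_{\omega_0}(\Sigma)$ is a domain of dimension $6$ \cite{BKL}, and a proper quotient of a domain of finite dimension has smaller dimension \cite[Proposition 3.15]{KL}. So the specialization is injective.

For $\omega_0=1$, the resulting map $\phi$ is Poisson for a bracket $\{x_a,x_b\}=B_{ab}x_ax_b$ with $\Pf B=\pm2$. By \eqref{eq_theta}, $D(\phi)=1$, so $\phi$ is birational by Proposition \ref{prop_degree}.
\end{proof}

Theorem \ref{theorem1} follows from Theorem \ref{theorem1_V2} and Proposition \ref{prop_genus2}. Theorem \ref{theorem2} follows from Theorem \ref{theorem2_V2} and the same proposition.

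\section{Towards an obstruction for all quantum tori}\label{sec_final}

Our results leave room for non-abelianization maps of degree at least two whose coefficients are not all nonnegative. We expect that there are none, but we have not been able to prove it.

\begin{conjecture}\label{conj}
If $g\geq3$, there is no dominant morphism from an algebraic torus to $X$.
\end{conjecture}

We close with three observations on this statement.
\begin{enumerate}
\item It holds for birational morphisms (Theorem \ref{theorem2_V2}), hence for non-abelianization maps of volume one (Proposition \ref{prop_degree}). It also holds for positive morphisms from tori of any dimension (Proposition \ref{prop_positive}).
\item By Proposition \ref{prop_model}, it would remove the condition on the Pfaffian from Theorem \ref{theorem1_V2}: away from roots of unity, no quantum torus of rank $6g-6$ would contain $\Sk_\omega(\Sigma)$.
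\item The proof of Theorem \ref{theorem2_V2} counts the divisors of $X$ which are missed by the torus. In higher degree, the torus maps birationally to the normalization of $X$ in $L$, and we have no substitute for (F2) on that variety.
\end{enumerate}

\begin{thebibliography}{CKKO}

\bibitem[AB]{AB} H.~Arg\"uz and P.~Bousseau, \emph{Log Calabi--Yau compactifications of $SL(2,\C)$ character varieties}, arXiv:2608.10918.

\bibitem[ACC+]{ACC} M.~Alim, S.~Cecotti, C.~C\'ordova, S.~Espahbodi, A.~Rastogi and C.~Vafa, \emph{BPS quivers and spectra of complete $N=2$ quantum field theories}, arXiv:1109.4941.

\bibitem[ACD+]{ACD} S.~Arthamonov, L.~Chekhov, P.~Di~Francesco, R.~Kedem, G.~Schrader, A.~Shapiro and M.~Shapiro, \emph{Cluster structure on genus 2 spherical DAHA: seven-colored flower}, arXiv:2402.16074.

\bibitem[AS]{AS} S.~Arthamonov and Sh.~Shakirov, \emph{Genus two generalization of $A_1$ spherical DAHA}, Selecta Math. \textbf{25} (2019).

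\bibitem[Ba]{Ba} J.~W.~Barrett, \emph{Skein spaces and spin structures}, Math. Proc. Cambridge Philos. Soc. \textbf{126} (1999).

\bibitem[BKL]{BKL} W.~Bloomquist, H.~Karuo and T.~T.~Q.~L\^e, \emph{Degenerations of skein algebras and quantum traces}, arXiv:2308.16702.

\bibitem[BP]{BP} D.~Bullock and J.~H.~Przytycki, \emph{Multiplicative structure of Kauffman bracket skein module quantizations}, Proc. Amer. Math. Soc. \textbf{128} (2000).

\bibitem[BS]{BS} G.~Bellamy and T.~Schedler, \emph{Symplectic resolutions of character varieties}, arXiv:1909.12545.

\bibitem[Bu1]{Bu1} D.~Bullock, \emph{Rings of $SL_2(\C)$-characters and the Kauffman bracket skein module}, Comment. Math. Helv. \textbf{72} (1997).

\bibitem[Bu2]{Bu2} D.~Bullock, \emph{A finite set of generators for the Kauffman bracket skein algebra}, Math. Z. \textbf{231} (1999).

\bibitem[BW1]{BW1} F.~Bonahon and H.~Wong, \emph{Quantum traces for representations of surface groups in $SL_2(\C)$}, Geom. Topol. \textbf{15} (2011).

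\bibitem[BW2]{BW2} F.~Bonahon and H.~Wong, \emph{Representations of the Kauffman bracket skein algebra I: invariants and miraculous cancellations}, Invent. Math. \textbf{204} (2016).

\bibitem[ChS]{ChS} L.~Chekhov and M.~Shapiro, \emph{Symplectic groupoid and cluster algebras}, arXiv:2304.05580.

\bibitem[CKKO]{CKKO} S.~Y.~Cho, H.~Kim, H.~K.~Kim and D.~Oh, \emph{Laurent positivity of quantized canonical bases for quantum cluster varieties from surfaces}, arXiv:1710.06217.

\bibitem[CS]{CS} J.~Cooke and P.~Samuelson, \emph{On the genus two skein algebra}, J. London Math. Soc. \textbf{104} (2021).

\bibitem[CV]{CV} S.~Cecotti and C.~Vafa, \emph{Classification of complete $N=2$ supersymmetric theories in 4 dimensions}, arXiv:1103.5832.

\bibitem[DS]{DS} R.~Detcherry and R.~Santharoubane, \emph{An embedding of skein algebras of surfaces into quantum tori from Dehn--Thurston coordinates}, arXiv:2205.03291.

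\bibitem[EP]{EP} A.~J.~Engler and A.~Prestel, \emph{Valued fields}, Springer, 2005.

\bibitem[FG]{FG} C.~Frohman and R.~Gelca, \emph{Skein modules and the noncommutative torus}, Trans. Amer. Math. Soc. \textbf{352} (2000).

\bibitem[FKL]{FKL} C.~Frohman, J.~Kania-Bartoszynska and T.~T.~Q.~L\^e, \emph{Unicity for representations of the Kauffman bracket skein algebra}, Invent. Math. \textbf{215} (2019).

\bibitem[FLP]{FLP} A.~Fathi, F.~Laudenbach and V.~Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque \textbf{66--67} (1979).

\bibitem[HN]{HN} L.~Hollands and A.~Neitzke, \emph{Spectral networks and Fenchel--Nielsen coordinates}, Lett. Math. Phys. \textbf{106} (2016).

\bibitem[K]{K} J.~Korinman, \emph{Stated skein algebras and their representations}, arXiv:2105.09563.

\bibitem[KL]{KL} G.~R.~Krause and T.~H.~Lenagan, \emph{Growth of algebras and Gelfand--Kirillov dimension}, Amer. Math. Soc., 2000.

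\bibitem[KQ]{KQ} J.~Korinman and A.~Quesney, \emph{The quantum trace as a quantum non-abelianization map}, arXiv:1907.01177.

\bibitem[La]{La} S.~Lang, \emph{Integral points on curves}, Publ. Math. IH\'ES \textbf{6} (1960).

\bibitem[Lu]{Lu} F.~Luo, \emph{Geodesic length functions and Teichm\"uller spaces}, J. Differential Geom. \textbf{48} (1998).

\bibitem[MM]{MM} J.~Mart\'{\i}nez and V.~Mu\~noz, \emph{E-polynomials of the $SL(2,\C)$-character varieties of surface groups}, arXiv:1407.6975.

\bibitem[MS1]{MS1} J.~March\'e and C.-L.~Simon, \emph{Automorphisms of character varieties}, arXiv:1909.12539.

\bibitem[MS2]{MS2} J.~March\'e and C.-L.~Simon, \emph{Valuations on the character variety: Newton polytopes and residual Poisson bracket}, arXiv:2104.04340.

\bibitem[Na]{Na} Y.~Namikawa, \emph{A note on symplectic singularities}, arXiv:math/0101028.

\bibitem[PS]{PS} J.~H.~Przytycki and A.~S.~Sikora, \emph{On skein algebras and $Sl_2(\C)$-character varieties}, Topology \textbf{39} (2000).

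\bibitem[Th]{Th} W.~P.~Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, arXiv:math/9801039.

\bibitem[Tu]{Tu} V.~G.~Turaev, \emph{Skein quantization of Poisson algebras of loops on surfaces}, Ann. Sci. \'Ecole Norm. Sup. \textbf{24} (1991).

\end{thebibliography}

\end{document}
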